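# Universal deformation rings in the presence of vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ran proved that if a complex algebraic scheme has no global vector fields, then its deformations are classified by the ring dual to its Jacobi–Bernoulli cohomology. We weaken the hypothesis: it suffices that the vector fields come from an anti-affine group, such as an abelian variety. A universal deformation ring then exists over any field and in mixed characteristic, for schemes and for maps. Over $\mathbb C$ it is the quotient of the Jacobi ring by a canonical nilpotent ideal. Anti-affine groups are exactly the connected automorphism groups that force such a ring to exist. For groups without additive characters we give a necessary and sufficient first-order criterion. For every other complex linear group, the first obstruction to extending a vector field can occur at arbitrarily high order.

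## 1. Introduction

Let $X$ be a separated scheme of finite type over $\mathbb C$, and put $T^i=\operatorname{Ext}^i(\mathbb L_X,\mathcal O_X)$. Thus $T^0$ is the space of global vector fields and $T^1$ the space of first-order deformations. The main theorem of Ran [R1, Theorem 6.1], extending [R2], states that **if $T^0=0$** there are natural bijections
$$\operatorname{Def}_X(A)\cong\operatorname{Hom}(R_X,A)$$
for Artin local $\mathbb C$-algebras $A$. The ring $R_X$ is built from the degree zero cohomology of the Jacobi–Bernoulli complex. We study what remains true when $T^0\neq0$.

### 1.1. Previous results

Without any hypothesis on $T^0$, the functor $\operatorname{Def}_X$ is controlled by a differential graded Lie algebra (dgla) [Hi, MM]. This is an instance of the Lurie–Pridham correspondence [Lu, Pr], which Brantner and Mathew extended to all characteristics [BM]. These results do not say when $\operatorname{Def}_X$ is pro-representable.

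Schlessinger [Sch] showed that pro-representability amounts to the lifting of all automorphisms of all infinitesimal deformations. Wavrik [W] proved universality for compact manifolds whose Kuranishi space is reduced and has constant $h^0(T)$. Both conditions concern the whole versal family, rather than $X$ alone.

Some special cases with $T^0\ne0$ are known. Abelian varieties are classical. Compact complex *manifolds* whose connected automorphism group is a compact torus can be treated by Kuranishi theory with an invariant metric (compare [Fu, Do]), and I do not claim universality in that case as new. For related results on mildly singular varieties with trivial canonical class, see [DG].

The closest general results I know come from equivariant deformation theory [Rim, ST], most recently from Sotto [So]. Let $G$ act on a smooth proper scheme $X$ over $k$, and assume that:

1. $G$ is the special fibre of a smooth group scheme over $W(k)$;
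2. $H^2(G,T^0)=0$;
3. $H^1(G,k)=\operatorname{Hom}(G,\mathbb G_a)=0$;
4. $G$ acts trivially on $T^1$.

Sotto proves that the action then extends to every deformation. If $\operatorname{Lie}G\to T^0$ is onto, this implies pro-representability.

We show that pro-representability requires neither (1), nor (2), nor smoothness or properness of $X$. Removing (2) is essential for our applications. Indeed, $H^2(G,\mathbb C)\neq0$ for every nonzero complex abelian variety [HR, Remark 1.7], and the action of an elliptic curve on itself does not extend to its nontrivial deformations.

### 1.2. New results

Let $\Lambda$ be a complete noetherian local ring with residue field $k$. Let $\mathrm{Art}$ be the category of Artin local $\Lambda$-algebras with residue field $k$. A functor on $\mathrm{Art}$ is *pro-representable* if it is the functor of continuous local homomorphisms out of a pro-Artinian local $\Lambda$-algebra. This algebra is noetherian if the tangent space is finite-dimensional.

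Let $x$ be one of the following:

- a scheme of finite type over $k$;
- a morphism of such schemes, with source and target allowed to deform;
- a $k$-point of an algebraic stack locally of finite presentation over $\Lambda$.

Write $\operatorname{Def}_x$ for its functor of isomorphism classes of deformations, $T^0$ for its infinitesimal automorphisms, and $T^1=\operatorname{Def}_x(k[\epsilon])$.

An *algebraic group* will mean a smooth connected $k$-group scheme $G$ of finite type, with Lie algebra $\mathfrak g$. It is *anti-affine* if $\mathcal O(G)=k$. We call an action of $G$ on $x$ *exhaustive* if $\mathfrak g\to T^0$ is onto. For example, if $X$ is proper and $\operatorname{Aut}_X$ is smooth, then $\operatorname{Aut}^0_X$ acts exhaustively. Ran's hypothesis says that the trivial group acts exhaustively.

**Theorem A.** *Let an algebraic group $G$ act exhaustively on $x$.*

1. *If $G$ is anti-affine, then $\operatorname{Def}_x$ is pro-representable.*
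2. *More generally, if $\operatorname{Hom}(G,\mathbb G_a)=0$, then $\operatorname{Def}_x$ is pro-representable if and only if $G$ acts trivially on $T^1$.*

**Corollary.** *Let $X$ be proper and geometrically reduced over $k$. Suppose that no irreducible component of $X_{\bar k}$ is birational to a product $Y\times\mathbb P^1$. Then $\operatorname{Def}_X$ is pro-representable if and only if $\operatorname{Aut}_X$ is smooth. In characteristic zero, every such scheme, and every morphism between two such schemes, has a universal deformation ring.*

Next we identify the ring when $\Lambda=k=\mathbb C$. Let $L_X$ be the dgla attached by Lurie–Pridham to the derived deformations of $X$, so that $H^i(L_X)=T^i$. The *Jacobi complex* of a dgla $L$ is $C(L)=\operatorname{Sym}(L[1])$ with the Chevalley–Eilenberg differential. Its *Jacobi ring* is $J(L)=H^0(C(L))^*$. Put $J_X=J(L_X)$.

A Maurer–Cartan element $\omega$ defines the cocycle $\sum\omega^j/j!$, whose class is gauge invariant. This gives Ran's classifying map
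$$\kappa:\operatorname{Def}_X(A)\longrightarrow\operatorname{Hom}(J_X,A).$$
We use $L_X$ because the tangent algebra in [R1] is specified only up to an equivalence that does not preserve higher cohomology, and higher cohomology affects the Jacobi ring when $T^0\ne0$.

**Theorem B.** *Let $X$ be a separated scheme of finite type over $\mathbb C$ with an exhaustive action of an anti-affine group. Put $h=\dim T^0$. Let $N\subset J_X$ be the intersection of the kernels of the maps $\kappa(\xi)$, over all deformations $\xi$.*

1. *$L_X$ is quasi-isomorphic to a product $T^0\times L_+$, where $T^0$ is abelian and $L_+$ lies in positive degrees.*
2. *We have $N^{h+1}=0$, the ring map $J_X\to J_X/N$ splits, and $\kappa$ induces natural bijections*
$$\operatorname{Def}_X(A)\cong\operatorname{Hom}(J_X/N,A).$$
3. *If $X$ is an abelian variety of dimension $h\ge2$, then $N^h\ne0$.*

For $h=0$ we get $N=0$ and recover Ran's classification. Part (3) shows that the quotient is necessary in general and that the exponent is sharp.

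Finally, both hypotheses on $G$ in Theorem A are optimal in the following sense.

**Theorem C.**

1. *Let $k$ be algebraically closed, and let $G$ be an algebraic group that is not anti-affine. There is a normal projective variety $X$, smooth if $\operatorname{char}k=0$, such that $\operatorname{Aut}^0_X\cong G$ and $\operatorname{Def}_X$ does not embed in any pro-representable functor.*
2. *Let $G$ be a complex linear algebraic group with $\operatorname{Hom}(G,\mathbb G_a)\ne0$, and let $n\ge2$. There is a smooth projective rational variety $X$ with $\operatorname{Aut}^0_X\cong G$ such that:*
   - *every vector field extends to every deformation over every $A$ with $\mathfrak m_A^n=0$;*
   - *some vector field does not extend to some deformation over $\mathbb C[t]/(t^{n+1})$.*

   *In particular, $G$ acts trivially on $T^1$, but $\operatorname{Def}_X$ is not pro-representable.*

## 2. Proof of Theorem A

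We never lift the group law of $G$. We lift only affine open pieces of $G$, viewed as families of automorphisms. The obstructions turn out to be independent of all choices, so they glue to a regular function on $G$.

### 2.1. Standard deformation theory

For a $\Lambda$-algebra $B$, let $\mathcal M(B)$ be the groupoid of flat finitely presented $B$-schemes, of morphisms between such schemes, or of $B$-points of the stack, as appropriate. In each case $\mathcal M$ commutes with filtered colimits. It also satisfies the strong Rim–Schlessinger condition:
$$\mathcal M(B'\times_BC)\simeq\mathcal M(B')\times_{\mathcal M(B)}\mathcal M(C)\tag{RS}$$
whenever $B'\to B$ is surjective with nilpotent kernel [SP, Tags 07RS, 0CXN]. We use only these two properties. Subscripts denote base change.

Let $B_0$ be a $k$-algebra, let $M$ be a $B_0$-module, and let $B_0[M]$ be the trivial square-zero extension. Since $k[M]=B_0[M]\times_{B_0}k$, lifts of $x_{B_0}$ to $B_0[M]$ are the same as lifts of $x$ to $k[M]$. Their isomorphism classes therefore form $T^1\otimes_kM$, and their automorphisms form $T^0\otimes_kM$. The natural action of $G(B_0)$ on these lifts makes $T^1$ a representation of $G$.

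Let $A'\to A$ be a small extension in $\mathrm{Art}$, with kernel identified with $k$. Let $B'$ be a flat $A'$-algebra, and put $B=B'\otimes_{A'}A$ and $B_0=B'\otimes_{A'}k$. There is an isomorphism
$$B'\times_BB'\cong B'\times_{B_0}B_0[\epsilon],\qquad(b_1,b_2)\mapsto\bigl(b_1,\ \bar b_1+\epsilon(b_2-b_1)\bigr).\tag{1}$$
Let $y\in\mathcal M(B)$ lift $x_{B_0}$. By (RS) and (1), the isomorphism classes of lifts of $y$ to $B'$, if there are any, form a torsor under $T^1\otimes B_0$. The automorphism group of each lift is $T^0\otimes B_0$. These identifications are natural in $B'$ and $y$.

The next lemma is Schlessinger's criterion. We include a proof because $T^1$ may be infinite-dimensional. An automorphism of a deformation is required to induce the identity on $x$.

**Lemma 2.1.** *The following are equivalent.*

*(a) $\operatorname{Def}_x$ is pro-representable.*

*(b) $\operatorname{Def}_x$ embeds in a pro-representable functor.*

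*(c) For every surjection $A'\to A$ in $\mathrm{Art}$ and every deformation $x_{A'}$, every automorphism of the deformation $x_A$ lifts to $x_{A'}$.*

*Proof.* By (RS), for a surjection $A'\to A$ the map
$$\operatorname{Def}_x(A'\times_AA'')\to\operatorname{Def}_x(A')\times_{\operatorname{Def}_x(A)}\operatorname{Def}_x(A'')\tag{2}$$
is onto. Its fibres are the double coset spaces of the automorphism group of the deformation $x_A$ by the images of those of $x_{A'}$ and $x_{A''}$.

Clearly (a) implies (b). Under (b), the map (2) is injective. Taking $A''=A'$ and $x_{A''}=x_{A'}$ gives (c).

Assume (c), so that (2) is bijective. Call a morphism in $\mathrm{Art}$ *good* if $\operatorname{Def}_x$ preserves all pullbacks along it. Good morphisms include surjections and are stable under composition and base change. The map $k\to k[\epsilon]$ is good, since every map to $k[\epsilon]$ is either onto or factors through $k$.

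If $A\subsetneq C$, the induced map of relative cotangent spaces is not onto [Sch, Lemma 1.1]. So there is a surjection $C\to k[\epsilon]$ with $A\subset C\times_{k[\epsilon]}k$. By induction on the length of $C$, every injection is good. Thus every morphism is good, and $\operatorname{Def}_x$ preserves finite limits. It is pro-representable by Grothendieck's criterion [Gr]. ∎

Applying (c) to $A[\epsilon]\to k[\epsilon]$ shows that if $\operatorname{Def}_X$ is pro-representable, then every vector field on $X$ extends to a relative vector field on every deformation.

### 2.2. The obstruction cocycle

Assume from now on that $G$ acts exhaustively on $x$.

**Lemma 2.2.** *Let $x_A$ be a deformation and $U=\operatorname{Spec}C_0\subset G$ an affine open subset. Let $C$ be a smooth $A$-algebra lifting $C_0$, and suppose $\Phi\in\operatorname{Aut}(x_C)$ lifts the action of the tautological point of $G(C_0)$.*

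*Let $B$ be a flat $A$-algebra with reduction $B_0$, let $g\in U(B_0)$, and let $\phi\in\operatorname{Aut}(x_B)$ lift the action of $g$. Then there is an $A$-algebra map $\gamma:C\to B$ lifting $g$ such that $\gamma_*\Phi=\phi$.*

*Proof.* We use induction on the length of $A$, the case $A=k$ being trivial. Choose a small extension $A\to\bar A$ and a solution $\bar\gamma$ over $\bar A$. Since $C$ is smooth, $\bar\gamma$ lifts to some $\gamma:C\to B$. Then
$$(\gamma_*\Phi)^{-1}\phi\in T^0\otimes B_0.$$

The other lifts of $\bar\gamma$ are the maps $\gamma+\delta$ with $\delta\in\operatorname{Der}_k(C_0,B_0)$. Under the projection to $B_0[\epsilon]$ in (1), the pair $(\gamma,\gamma+\delta)$ becomes the point $g+\epsilon\delta\in G(B_0[\epsilon])$. Hence
$$(\gamma_*\Phi)^{-1}\,(\gamma+\delta)_*\Phi\in T^0\otimes B_0$$
is the image of $g^{-1}(g+\epsilon\delta)\in\mathfrak g\otimes B_0$. As $\delta$ varies, this last element runs over all of $\mathfrak g\otimes B_0$, which surjects onto $T^0\otimes B_0$. So some $\delta$ gives $(\gamma+\delta)_*\Phi=\phi$. ∎

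A *cocycle* is an element $c\in T^1\otimes_k\mathcal O(G)$ satisfying $c(gg')=c(g)+g\,c(g')$ on $G\times G$.

**Proposition 2.3.** *Suppose that every cocycle is zero. Let $A'\to A$ be a small extension, $x_{A'}$ a deformation, $B'$ a smooth $A'$-algebra, and $g\in G(B_0)$. Then every automorphism $\phi$ of $x_B$ lifting $g$ lifts to $x_{B'}$.*

*Proof.* We use induction on the length of $A'$. Factoring $A\to k$ into small extensions, the induction hypothesis gives:

$(*)$ For every smooth $A$-algebra $B$, every element of $G(B_0)$ lifts to an automorphism of $x_B$.

The group $\operatorname{Aut}(x_B)$ acts on the torsor of lifts of $x_B$ to $B'$, by changing the identification over $B$. Define
$$o(\phi)=\phi\cdot[x_{B'}]-[x_{B'}]\in T^1\otimes B_0.$$
This element vanishes exactly when $\phi$ lifts. It is compatible with maps of smooth $A'$-algebras. If $\phi$ lifts $g$, then $\phi$ acts on the torsor by an affine map with linear part $g$. Therefore
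$$o(\phi\psi)=o(\phi)+g\,o(\psi).\tag{3}$$

For each affine open $U=\operatorname{Spec}C_0\subset G$, choose a smooth $A'$-algebra $C'$ lifting $C_0$, and put $C=C'\otimes_{A'}A$. By $(*)$, choose $\Phi_U\in\operatorname{Aut}(x_C)$ lifting the tautological point. Set
$$c_U=o(\Phi_U)\in T^1\otimes\mathcal O(U).$$

Consider any $(B',g,\phi)$ as in the statement with $g\in U(B_0)$. Lemma 2.2 gives $\gamma:C\to B$ lifting $g$ with $\gamma_*\Phi_U=\phi$. Since $C'$ is smooth, $\gamma$ lifts to a map $C'\to B'$. Naturality of $o$ now gives
$$o(\phi)=c_U(g).\tag{4}$$

Apply (4) to $\Phi_V$ for an affine open $V\subset U$. It gives $c_V=c_U|_V$. So the $c_U$ glue to an element
$$c\in H^0(G,T^1\otimes\mathcal O_G)=T^1\otimes\mathcal O(G).$$
Localizing on $\operatorname{Spec}B_0$, we see that $o(\phi)=c(g)$ for every $(B',g,\phi)$.

Finally, let $\operatorname{Spec}B_0$ be any affine open subset of $G\times G$, and choose a smooth lift $B'$. By $(*)$, the two projections to $G$ lift to automorphisms $\phi,\psi$ of $x_B$. Equation (3) shows that $c$ is a cocycle. Hence $c=0$, and every $o(\phi)$ vanishes. ∎

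**Proof of Theorem A.** If $G$ is anti-affine, a cocycle is constant and vanishes at the identity, so it is zero. If $G$ acts trivially on $T^1$, the cocycles form the space $T^1\otimes\operatorname{Hom}(G,\mathbb G_a)$, which is zero under the hypothesis of (2). In both cases, Proposition 2.3 with $B'=A'$ and $g=e$ gives condition (c) of Lemma 2.1.

Conversely, suppose $\operatorname{Def}_x$ is pro-representable, and let $\tau\in T^1$. Put $A=\mathcal O_{G,e}/\mathfrak m^r$, and let $g\in G(A)$ be the tautological point. Base change of $\tau$ gives a deformation over $A[\epsilon]$ that is trivial over $A$. By Lemma 2.1(c), the automorphism $g$ lifts to it. Thus $g\tau=\tau$ in $T^1\otimes A$. This holds for all $r$, and $\mathcal O(G)\to\widehat{\mathcal O}_{G,e}$ is injective. So $G$ fixes $\tau$. ∎

**Proof of the Corollary.** If $\operatorname{Def}_X$ is pro-representable, Lemma 2.1(c) applied to trivial deformations shows that $\operatorname{Aut}_X$ is formally smooth at the identity, hence smooth.

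Conversely, suppose $\operatorname{Aut}^0_X$ is smooth. If it is not an abelian variety, then by Chevalley's theorem it contains $\mathbb G_a$ or $\mathbb G_m$ over $\bar k$. Since $X_{\bar k}$ is reduced, this subgroup acts nontrivially on some irreducible component. That component is birational to some $Y\times\mathbb P^1$ by Rosenlicht's cross-section theorem [Ro], a contradiction. So $\operatorname{Aut}^0_X$ is an abelian variety, and Theorem A(1) applies.

For a morphism $X\to Y$ of such schemes, the connected automorphism group is closed in $\operatorname{Aut}^0_X\times\operatorname{Aut}^0_Y$. In characteristic zero all these groups are smooth, so it too is an abelian variety. ∎

## 3. The Jacobi ring: proof of Theorem B

We work over $\mathbb C$ and use two standard results.

**(D1)** Formal moduli problems are equivalent, as an $\infty$-category, to dglas up to quasi-isomorphism. The tangent complex of the problem attached to $L$ is $L[1]$. In particular, tangent complexes detect equivalences [Lu, Chapter 13; Pr].

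**(D2)** Let $Y\to U$ be a flat morphism of schemes of finite type. The derived deformations of $Y$ over $U\times\operatorname{Spec}A$, for Artinian dg algebras $A$, form a formal moduli problem $\mathcal D_{Y/U}$. Its tangent complex is $R\operatorname{Hom}(\mathbb L_{Y/U},\mathcal O_Y)[1]$, compatibly with base change in $U$ [Lu, §§16.3, 19.4]; see also [So].

**Lemma 3.1** (compare [B2]). *Every anti-affine group $G$ is a quotient of a commutative algebraic group $\tilde G$ with $R\Gamma(\tilde G,\mathcal O)=\mathbb C$.*

*Proof.* By [B1, §2], $G$ is commutative and has the form $G_s\times_{G_{\rm ab}}G_u$, where:

- $G_{\rm ab}$ is an abelian variety;
- $G_s$ is an extension of $G_{\rm ab}$ by a torus, whose nonzero characters $\chi$ define nontrivial bundles $\mathcal L_\chi\in\operatorname{Pic}^0(G_{\rm ab})$;
- $G_u$ is a quotient of the universal vector extension $q:G^\natural\to G_{\rm ab}$.

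Put $\tilde G=G_s\times_{G_{\rm ab}}G^\natural$. The direct image of $\mathcal O_{\tilde G}$ on $G_{\rm ab}$ is $\bigoplus_\chi\mathcal L_\chi\otimes q_*\mathcal O$. The sheaf $q_*\mathcal O$ is a union of iterated extensions of $\mathcal O$, and a nontrivial bundle in $\operatorname{Pic}^0$ has no cohomology. So only $\chi=0$ contributes. Its contribution is $R\Gamma(G^\natural,\mathcal O)=\mathbb C$, by the theorem of Coleman and Laumon (see [La, B2]). ∎

**Proof of (1).** Write $\mathcal D=\mathcal D_{X/\mathbb C}$. The action of $\tilde G$ on $X$ gives a cartesian morphism of simplicial schemes
$$X_\bullet=\tilde G^\bullet\times X\longrightarrow\tilde G^\bullet.$$
The limit
$$\mathcal D^{\tilde G}=\operatorname*{holim}_{[r]\in\Delta}\ \mathcal D_{X_r/\tilde G^r}$$
classifies equivariant deformations, that is, deformations over $B\tilde G\times\operatorname{Spec}A$. This viewpoint on equivariant deformations is also that of [So].

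Each vertex $[0]\to[r]$ identifies $X_r$ with $\tilde G^r\times X$ and gives a pullback map $\mathcal D\to\mathcal D_{X_r/\tilde G^r}$. Up to shift, its tangent map is
$$R\operatorname{Hom}(\mathbb L_X,\mathcal O_X)\longrightarrow R\operatorname{Hom}\bigl(\mathbb L_X,\ \mathcal O_X\otimes R\Gamma(\tilde G^r,\mathcal O)\bigr).$$
This is an equivalence by Lemma 3.1 and the Künneth formula. By two-out-of-three, every map in the cosimplicial diagram is an equivalence. Since $\Delta$ is weakly contractible, the forgetful map $\mathcal D^{\tilde G}\to\mathcal D$ is an equivalence.

Let $\widehat G$ be the formal group of $\tilde G$. A family over $B\tilde G\times\operatorname{Spec}A$ can be pulled back along any $A$-point of $B\widehat G$. This defines a morphism of formal moduli problems
$$B\widehat G\times\mathcal D\simeq B\widehat G\times\mathcal D^{\tilde G}\longrightarrow\mathcal D.$$
It restricts to the identity on $\mathcal D$, and to the map given by the action on $B\widehat G$. The dgla of $B\widehat G$ is the abelian Lie algebra $\tilde{\mathfrak g}=\operatorname{Lie}\tilde G$ in degree zero. By (D1) we obtain a morphism
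$$\mu:\tilde{\mathfrak g}\times L_X\longrightarrow L_X$$
in the homotopy category of dglas. It is the identity on $L_X$ and maps $\tilde{\mathfrak g}$ onto $H^0(L_X)=T^0$.

Choose a subspace $\mathfrak h\subset\tilde{\mathfrak g}$ mapping isomorphically to $T^0$. It is a subalgebra because $\tilde{\mathfrak g}$ is abelian. Choose a complement $K$ to $dL_X^0$ in $L_X^1$, and put
$$L_+=K\oplus L_X^2\oplus L_X^3\oplus\cdots.$$
This sub-dgla has the same cohomology as $L_X$ in positive degrees. Also $H^i(L_X)=0$ for $i<0$, since $\mathbb L_X$ lies in nonpositive degrees. Thus the restriction of $\mu$ to $\mathfrak h\times L_+$ is a quasi-isomorphism.

**Proof of (2).** The deformation functor, the Jacobi ring and $\kappa$ are invariant under quasi-isomorphism. So we may replace $L_X$ by $\mathfrak h\times L_+$. Its gauge action is trivial. Hence $\operatorname{Def}_X$ is the Maurer–Cartan functor of $L_+$.

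The complex $C(L_+)$ lies in nonnegative degrees and begins
$$\operatorname{Sym}K\longrightarrow\operatorname{Sym}K\otimes L_+^2\longrightarrow\cdots.$$
Dualizing, $R:=J(L_+)$ is the ring of formal functions on $K$ modulo the closed ideal generated by the coordinates of $d\omega+\frac12[\omega,\omega]$. So $R$ pro-represents the Maurer–Cartan functor, by evaluation at $\omega$.

We have $C(\mathfrak h\times L_+)=\bigwedge^\bullet\mathfrak h\otimes C(L_+)$, where $\bigwedge^i\mathfrak h$ lies in degree $-i$ and has zero differential. Consequently
$$J_X\cong\bigoplus_{i=0}^h\ {\textstyle\bigwedge^i}\mathfrak h^*\otimes H^i(C(L_+))^*.\tag{5}$$
This ring is graded by $i$, and its degree zero part is $R$. The map $\kappa(\omega)$ is projection to $R$ followed by evaluation at $\omega$. Evaluations separate the elements of $R$, so $N$ is exactly the positive part of (5). All assertions of (2) follow.

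**Proof of (3).** For an abelian variety, the translation-invariant forms are a quasi-isomorphic subalgebra of the Kodaira–Spencer dgla, with zero bracket and differential. In this model, $C(L_+)$ has $\bigwedge^\bullet T^2$ as a tensor factor, with $T^2$ in degree one. Moreover $\dim T^2=h\binom h2\ge h$.

Choose a basis $a_1,\dots,a_h$ of $\mathfrak h^*$ and independent elements $b_1,\dots,b_h\in(T^2)^*$. The elements $a_j\otimes b_j$ lie in $N$, and their product is nonzero. ∎

## 4. Proof of Theorem C(1)

Let $k$ be algebraically closed. It suffices to consider deformations over $k$-algebras. Let $S$ be the blow-up of $\mathbb P^2$ at four points in general position, so that $H^0(T_S)=0$. Projective spaces parametrize lines.

Let $\pi:\tilde W\to W$ be the blow-up of a smooth variety along a smooth centre $Z$ of codimension at least two. Then
$$R\pi_*T_{\tilde W}=\ker(T_W\to\mathcal N_{Z/W}).\tag{6}$$
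Indeed, $\pi^*T_W/T_{\tilde W}$ is the universal quotient bundle on $\mathbb P(\mathcal N_{Z/W})$, whose derived direct image is $\mathcal N_{Z/W}$. The same holds for smooth families over an Artin ring. In particular, vector fields on $\tilde W$ are the vector fields on $W$ tangent to $Z$.

The next lemma is a variant of Brion's construction in [B3].

**Lemma 4.1.** *Let $Y$ be a normal projective variety, smooth if $\operatorname{char}k=0$, and let $G\subset\operatorname{Aut}_Y$ be an algebraic group. Fix distinct points $s_1,s_2\in S$. For some $m\ge1$ there is a $G$-equivariant projective birational morphism*
$$W\to Y^m\times S$$
*that is an isomorphism over $S\setminus\{s_1,s_2\}$, such that $W$ is normal, smooth if $\operatorname{char}k=0$, and $H^0(T_W)=\mathfrak g$.*

*Proof.* Choose smooth points $y_1,\dots,y_m$ such that $H^0(T_Y)\to\bigoplus T_{y_i}Y$ is injective. Put $y=(y_i)\in Y^m$. Let $Z_1\subset Y^m$ be the small diagonal and $Z_2$ the closure of the orbit $Gy$. Since $\mathfrak g\to T_yY^m$ is injective, $Z_2$ is smooth at $y$ with tangent space $\mathfrak g\cdot y$.

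Blow up the disjoint union of $Z_1\times\{s_1\}$ and $Z_2\times\{s_2\}$, and normalize. In characteristic zero, follow this by an equivariant resolution that is an isomorphism over the smooth locus [Ko, 3.9.1 and 3.36]. Call the result $W$.

Since $Y^m\times S$ is normal, a vector field on $W$ descends to it. By the Künneth formula, the descended field is $(v_1,\dots,v_m,0)$ with $v_i\in H^0(T_Y)$. By (6), it is tangent to both centres wherever the centre and the ambient variety are smooth. Tangency to $Z_1$ gives $v_1=\dots=v_m$. Tangency to $Z_2$ at $y$ then gives $v_1\in\mathfrak g$, by the choice of $y$. ∎

Now suppose $G$ is not anti-affine. The map $G\to\operatorname{Spec}\mathcal O(G)$ is a quotient homomorphism with smooth kernel onto a nontrivial affine algebraic group [B4, Theorem 1]. So $G$ has a finite-dimensional representation $V$ on which $\mathfrak g$ acts nontrivially. Put $P=\mathbb P(V\oplus k)\supset V$.

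By [B3, Theorem 1], $G=\operatorname{Aut}^0_{Y_0}$ for some normal projective variety $Y_0$, smooth in characteristic zero. Apply Lemma 4.1 to $Y=Y_0\times P$. Write $Y^m=Y'\times P$, and choose $s_0\in S\setminus\{s_1,s_2\}$.

For $p\in V\otimes\mathfrak m_A$, let $X_p$ be the blow-up of $W_A$ along $Y'_A\times\{p\}\times\{s_0\}$. Near the centre, this is the product of $Y'_A$ with the blow-up of a section of $(P\times S)_A$. Hence $X_p$ is a flat deformation of the variety $X$ obtained for $A=k$.

The variety $X$ is normal and projective, and smooth in characteristic zero. The group $G$ acts faithfully on it, and $H^0(T_X)\subset H^0(T_W)=\mathfrak g$. So $G$ is a smooth subgroup of $\operatorname{Aut}_X$ with the same Lie algebra. Therefore $\operatorname{Aut}^0_X=G$.

Choose $v\in\mathfrak g$ and $w\in V$ with $vw\ne0$. Take $A=k[\epsilon]$ and $p=\epsilon w$. An extension of $v$ to $X_p$ would descend to a field $v+\epsilon v'$ on $W_A$, with $v'\in\mathfrak g$. By (6), applied over the smooth locus of $Y'$, this field would be tangent to the centre. That means
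$$0=(v+\epsilon v')(\epsilon w)=\epsilon\,vw,$$
which is false. So $v$ does not extend, and Lemma 2.1 completes the proof. ∎

## 5. Proof of Theorem C(2)

In this section all varieties are smooth, projective and rational over $\mathbb C$. Points are allowed. Deformations are regarded as groupoids.

We use four standard facts.

**(F1)** Blowing up identifies deformations of a pair $(W,Z)$ with deformations of $\operatorname{Bl}_ZW$, when $Z$ is smooth, possibly disconnected, of codimension at least two. The exceptional divisor deforms uniquely.

**(F2)** Taking products identifies deformations of $W_1\times W_2$ with pairs of deformations of the factors.

**(F3)** If $f:W\to W'$ satisfies $f_*\mathcal O=\mathcal O$, so does every deformation $f_A$ of $f$. Hence vector fields descend along $f_A$. Also, a morphism out of $W_A$ whose reduction factors through $f$ factors uniquely through $f_A$.

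**(F4)** In a product of deformations, every deformation of the graph of a morphism is a graph.

For (F1) and (F2), the comparison maps are bijective on infinitesimal automorphisms and tangent spaces, and injective on obstruction spaces. This follows from (6), and from the Künneth formula with $H^1(\mathcal O_{W_i})=0$, respectively. The exceptional divisor deforms uniquely because its normal bundle has no sections. Fact (F3) follows by induction on the length of $A$. Fact (F4) holds because a map of flat $A$-schemes that is an isomorphism modulo $\mathfrak m_A$ is an isomorphism.

By (F3) applied to the map from a connected $Z$ to a point, every deformation of $Z\times\{s\}$ in a product of deformations has the form $Z_A\times\{s_A\}$.

### 5.1. Encoding a diagram in one variety

A *diagram* is a finite collection of varieties $W_i$ and morphisms $W_i\to W_j$ with $i\ne j$. To deform it is to deform all the varieties and morphisms, with no relations imposed. Transferring deformation problems through blow-ups is a familiar method; compare [V].

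**Lemma 5.1.** *For every diagram $\mathbf D$ there is a variety $X$ whose deformations are equivalent to pairs consisting of a deformation of $\mathbf D$ and a deformation of $S$ with finitely many marked points. Vector fields on corresponding deformations of $X$ and $\mathbf D$ coincide. Every algebraic group acting on $\mathbf D$ acts on $X$.*

*Proof.* For each arrow $f:W_i\to W_j$, put
$$Z_f=\Bigl\{w\in\prod W_l: w_j=f(w_i)\Bigr\}.$$
Choose distinct points $s_f\in S$. Let $X$ be the blow-up of $\prod W_l\times S$ along the disjoint smooth centres $Z_f\times\{s_f\}$. This construction is equivariant.

By (F1)–(F3), a deformation of $X$ consists of deformations of the $W_l$, of the $Z_f$ inside their product, and of $(S,(s_f))$. By (F4), a deformation of $Z_f$ is the graph of a morphism $\prod_{l\ne j}W_{l,A}\to W_{j,A}$. By (F3), this morphism factors uniquely through $W_{i,A}$. This proves the equivalence.

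Applying the equivalence to automorphisms over $A[\epsilon]$ identifies the vector fields, since $H^0(T_S)=0$. ∎

### 5.2. Forcing vector fields to extend

**Lemma 5.2.** *Let $W$ be a variety with $\mathfrak g=H^0(T_W)\ne0$. There is an $\operatorname{Aut}^0_W$-equivariant diagram $\mathbf R$ containing $W$ such that the forgetful functor from deformations of $\mathbf R$ to deformations of $W$ is fully faithful. Its essential image consists of the deformations to which all vector fields extend.*

*Proof.* Let $P=\mathbb P(\mathfrak g\oplus\mathbb C)$, with origin $0$ and hyperplane at infinity $P_\infty=\mathbb P(\mathfrak g)$. Put
$$Q=\operatorname{Bl}_{\Delta_W\times\{0\}}(W\times W\times P).$$
Its exceptional divisor is $E=\mathbb P(T_W\oplus(\mathfrak g\otimes\mathcal O_W))$. Let $\Sigma\cong W\times\mathbb P(\mathfrak g)$ be the projectivization in $E$ of the graph of the evaluation map $\mathfrak g\otimes\mathcal O_W\to T_W$. Let $\mathbf R$ be the diagram
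$$\Sigma\hookrightarrow E\hookrightarrow Q\xrightarrow{\ \mathrm{pr}_1\ }W,\qquad Q\longrightarrow P\hookleftarrow P_\infty.$$

First omit $\Sigma$. By (F1)–(F4), deforming $Q$ amounts to deforming $W$ and $(P,0)$, because the deformed diagonal identifies the deformations of the two copies of $W$. By (F3), the two arrows out of $Q$ identify these with the deformations of the vertices $W$ and $P$. The divisor $E$ deforms uniquely. A deformation of $(P,0,P_\infty)$ is the projective completion of a free $A$-module $M$ lifting $\mathfrak g$. So deformations of the diagram without $\Sigma$ are equivalent to pairs $(W_A,M)$, and
$$E_A=\mathbb P(T_{W_A/A}\oplus(M\otimes_A\mathcal O_{W_A})).$$

Every $A$-linear map $\rho:M\to H^0(T_{W_A/A})$ lifting the identity of $\mathfrak g$ gives a deformation of $\Sigma$ in $E_A$, namely its projectivized graph. We claim that this is a bijection.

It suffices to prove the corresponding statement over each affine open $U\subset W$, since both sides glue. We use induction through small extensions. Lifts of $\rho$ over $U$ exist and form a torsor under $\operatorname{Hom}(\mathfrak g,H^0(U,T_W))$. Lifts of its graph form a torsor under $H^0(\Sigma|_U,\mathcal N_{\Sigma/E})$. Since $\mathcal N_{\Sigma/E}=T_W\boxtimes\mathcal O(1)$, taking graphs identifies these two torsors. This proves the claim.

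A map $\rho$ exists exactly when all vector fields extend to $W_A$. Any such $\rho$ is an isomorphism. Indeed, for a small extension $A\to\bar A$ there is an exact sequence
$$0\to\mathfrak g\to H^0(T_{W_A/A})\to H^0(T_{W_{\bar A}/\bar A}),$$
and the assertion follows by induction and the five lemma. Thus $(M,\rho)$, when it exists, is determined by $W_A$ up to unique isomorphism. ∎

### 5.3. A rigid pair whose vector field vanishes to high order

**Lemma 5.3.** *For each $n\ge1$ there are a surface $F$, a simple normal crossing divisor $D=\sum D_i$ with rational components, a $\mathbb G_a$-action on $F$ with generator $\theta$, and a point $p\in F$ such that:*

1. *$H^0(T_F)=H^0(T_F(-\log D))=\mathbb C\theta$;*
2. *$H^1(T_F(-\log D))=0$;*
3. *$\theta=u^n\partial_y$ in local coordinates $(u,y)$ at $p$, with $u(p)=0$.*

*Proof.* Let $F_0$ be the smooth toric surface with torus coordinates $(u,z)$ whose rays, in cyclic order, are
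$$(0,1),\ (1,0),\ (1,-1),\ \dots,\ (1,-n),\ (0,-1),\ (-1,-1),\ (-1,0).$$
It is an iterated blow-up of $\mathbb P^1\times\mathbb P^1$. The boundary curve $B$ with ray $(0,1)$ has self-intersection zero. Every other boundary curve has self-intersection $-1$, $-2$ or $-(n+1)$. Let $D^0$ be the union of these other curves.

The logarithmic tangent bundle of the full toric boundary is trivial, and $\mathcal N_B\cong\mathcal O_B$. So there is an exact sequence
$$0\to\mathcal O_{F_0}^2\to T_{F_0}(-\log D^0)\to\mathcal O_B\to0.$$
The middle term therefore has $h^0=3$ and $h^1=0$. A basis of sections is $u\partial_u$, $z\partial_z$ and $\theta=\partial_z$. The last is a section because the only pole of $z^{-1}$ is a simple pole along $B$.

Put $y=u^nz$. The chart of the ray $(1,-n)$ has coordinates $(u,y)\in\mathbb A^1\times\mathbb G_m$, and there $\theta=u^n\partial_y$. The chart of the ray $(0,-1)$ has coordinates $(u,z^{-1})\in\mathbb G_m\times\mathbb A^1$. Define three points of $D^0$ by
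$$q_1:(u,z^{-1})=(1,0),\qquad q_2:(u,y)=(0,1),\qquad p:(u,y)=(0,2).$$
Let $\pi:F\to F_0$ blow up $q_1$ and $q_2$, and let $D$ be the strict transform of $D^0$. Then (3) holds.

The normal bundle of each $D_i$ is that of its image in $F_0$, twisted down by the blown-up points on it. Applying $R\pi_*$ and (6) to
$$0\to T_F(-\log D)\to T_F\to\bigoplus\mathcal N_{D_i}\to0$$
therefore gives
$$R\pi_*T_F(-\log D)=\ker\bigl(T_{F_0}(-\log D^0)\to T_{q_1}D^0\oplus T_{q_2}D^0\bigr).$$
The field $\theta$ vanishes at both points. The field $\alpha u\partial_u+\beta z\partial_z$ has value $\alpha\partial_u$ at $q_1$ and value $(n\alpha+\beta)\partial_y$ at $q_2$. Evaluation of global sections is thus onto, with kernel $\mathbb C\theta$. This computes $H^0$ and $H^1$ of $T_F(-\log D)$.

Since $D_i^2<0$ for all $i$, every vector field on $F$ is tangent to $D$. So (1) and (2) hold.

Finally, $\theta$ is regular on $F$, so it vanishes at each successive centre of $F\to\mathbb P^1\times\mathbb P^1$. Hence the action $z\mapsto z+t$ lifts to $F$. ∎

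### 5.4. The construction

Let $\chi:G\to\mathbb G_a$ be a nonzero homomorphism, and let $G$ act on $F$ through $\chi$. Since $G$ is linear, it acts faithfully on some $\mathbb P^r$. Apply Lemma 4.1 to $Y=\mathbb P^r\times F$. We obtain a variety $W$ with $\operatorname{Aut}^0_W=G$. Projection to a factor gives an equivariant morphism $f:W\to F$ with $f_*\mathcal O=\mathcal O$.

Form a diagram $\mathbf D$ by adding to the diagram $\mathbf R$ of Lemma 5.2 the arrows
$$W\xrightarrow{f}F,\qquad D_i\hookrightarrow F,\qquad\{p\}\hookrightarrow F.$$
The group $G$ acts on $\mathbf D$. Let $X$ be the $G$-variety given by Lemma 5.1.

Consider any deformation $\mathbf D_A$. By Lemma 5.2, all vector fields of $W$ extend to $W_A$, and every vector field on $W_A$ extends uniquely to $\mathbf R_A$. By Lemma 5.3(2), the deformation of $(F,(D_i))$ is trivial. Fix a trivialization. The deformed point $p_A$ then has $u(p_A)\in\mathfrak m_A$.

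By (F3) and Lemma 5.3(1), a vector field on $W_A$ descends to $a\theta$ for a unique $a\in A$. This field is tangent to every $D_i$. So the vector field on $W_A$ extends to $\mathbf D_A$, necessarily uniquely, if and only if $a\theta$ vanishes at $p_A$. By Lemma 5.3(3), this condition is
$$a\,u(p_A)^n=0.\tag{7}$$

We now apply (7) three times.

- For $A=\mathbb C$, condition (7) is automatic. Hence $H^0(T_X)=\mathfrak g$. Since $G$ acts faithfully, $\operatorname{Aut}^0_X=G$.
- If $\mathfrak m_A^n=0$, condition (7) is again automatic. So every vector field on $X$ extends to every deformation over $A$.
- Let $A=\mathbb C[t]/(t^{n+1})$. Deform only the point $p$, with $u(p_A)=t$. Choose $v\in\mathfrak g$ with $d\chi(v)\ne0$. For every extension of $v$ to $W_A$, the coefficient $a$ is a unit, so (7) fails. Thus $v$ does not extend to the corresponding deformation of $X$.

Since $n\ge2$, all vector fields extend to all first-order deformations. So $\mathfrak g$ acts trivially on $T^1$, and hence so does the connected complex group $G$. By the last case and Lemma 2.1, $\operatorname{Def}_X$ is not pro-representable. ∎
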